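# Constant-Factor Approximation for Monotone First-Order Minimization on Sparse Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A first-order formula $\varphi(X)$ with a free set variable defines a minimization problem: given a vertex-weighted graph, find a lightest set that satisfies $\varphi$. The problem is *monotone* if supersets of solutions are solutions. We prove that every monotone problem has a polynomial-time constant-factor approximation on every class of bounded expansion. This answers a question of Dvořák, who proved the corresponding theorem for maximization. On nowhere dense classes we obtain the ratio $O(n^\varepsilon)$ for every $\varepsilon>0$. The formula need not be positive in $X$, and it only has to be monotone on the input graph. The same ratios bound the integrality gap of the natural covering relaxation. We also prove a converse: a subgraph-closed class on which all these gaps are bounded has bounded expansion.

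## 1 Introduction

An algorithmic meta-theorem solves all problems that can be stated in a given logic on a given class of graphs. For first-order decision problems on sparse graphs, such theorems are well developed. These problems can be solved in linear time on classes of bounded expansion [13], and in almost linear time on nowhere dense classes [18]. Much less is known about optimization problems whose solutions have unbounded size.

All graphs are finite and simple, and may carry a fixed number of vertex colors. A formula $\varphi(X)$ is a first-order sentence that uses adjacency, equality, the colors, and one further unary predicate $X$.

**Definition 1.1.** A set $S\subseteq V(G)$ is a *solution* if $G\models\varphi(S)$. A set $T$ is a *blocker* if $V(G)\setminus T$ is not a solution. The formula is *monotone on $G$* if every superset of a solution is a solution. The input of Min-$\varphi$ is a graph $G$ that has a solution and on which $\varphi$ is monotone, together with weights $w\colon V(G)\to\mathbb Q_{\ge0}$. The task is to find a solution of minimum weight, denoted $\mathrm{OPT}$.

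By monotonicity, the solutions are exactly the sets that meet all blockers. Hence $\mathrm{OPT}$ is at least
$$\mathrm{LP}=\min\{\langle w,x\rangle : x\ge0,\ x(T)\ge1\text{ for every blocker }T\}.$$

Examples include weighted Distance-$r$ Dominating Set, its total and multiple versions, and vertex deletion to any hereditary first-order property. Edge problems are covered by subdividing every edge once and coloring the new vertices. For instance, one can ask for a cheapest edge set in which the ends of every edge stay within $t$ hops after any $s$ vertex failures, for fixed $s$ and $t$.

**Sparse graphs and first-order optimization.** An *$r$-subdivision* of a graph is obtained by turning its edges into internally disjoint paths with at most $r$ edges each.

**Definition 1.2.** For a class $\mathcal C$, let $\mathcal C_r$ consist of the graphs that have an $r$-subdivision contained in a member of $\mathcal C$. The class has *bounded expansion* if each $\mathcal C_r$ has bounded average degree. It is *nowhere dense* if each $\mathcal C_r$ omits some complete graph.

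On general graphs, Kolaitis and Thakur [19] gave constant-factor approximations for universal formulas in which $X$ occurs only positively. Dawar, Grohe, Kreutzer and Schweikardt [5] gave approximation schemes for all positive formulas on unweighted graphs that exclude a minor. Dvořák [11] extended this approach to further classes with suitable layerings. These methods do not reach all classes of bounded expansion, which include expanders. Positivity is also a real restriction, since on finite structures a monotone formula need not be equivalent to a positive one [1].

On classes of bounded expansion, constant factors are known for individual minimization problems, most notably for domination [3, 9, 10]. The closest general result is due to Dvořák [12]. He gave a constant-factor approximation on these classes for every first-order *maximization* problem whose solutions are closed under subsets, and he asked whether the same holds for monotone minimization. A maximization algorithm can confine its solution to a well-structured part of the graph that holds a constant fraction of the optimum. A minimization algorithm has to meet its requirements everywhere at once. To our knowledge, the question has remained open even for positive formulas.

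**Our results.** We answer the question affirmatively.

**Theorem 1.3.** *Fix a class $\mathcal C$ and a formula $\varphi(X)$.*

- *If $\mathcal C$ has bounded expansion, then Min-$\varphi$ on $\mathcal C$ has a deterministic polynomial-time approximation algorithm with constant ratio.*
- *If $\mathcal C$ is nowhere dense, then for every $\varepsilon>0$ it has such an algorithm with ratio $O(n^\varepsilon)$ on $n$-vertex graphs.*

*In both cases $\mathrm{OPT}$ is within the same ratio of $\mathrm{LP}$.*

The constant cannot be replaced by $1+\varepsilon$ unless $\mathsf P=\mathsf{NP}$, because Vertex Cover is APX-hard on cubic graphs [2]. We also show that, among subgraph-closed classes, bounded expansion is exactly the condition under which all these integrality gaps are bounded.

Our method loosely resembles the one that Eiben, Kumar, Mouawad, Panolan and Siebertz [14] used for lossy kernels of Connected Dominating Set. Building on [6, 8], they find a *core* whose domination suffices, and they sort the remaining vertices by their *profiles* with respect to a small set. Equal profiles allow an *exchange*, and a few extra vertices repair the damage that the exchange causes.

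Our proof has analogous steps for an arbitrary formula. Our core is a bounded family of balls whose contents decide $\varphi$. A profile describes how an assignment looks outside a cluster. Two assignments with equal profiles can exchange their outsides, provided that we pay to make them agree on a buffer. This limits how often the algorithm can return to one cluster. Bounding the rounds of an algorithm by excluding a ladder-shaped pattern is an idea of Fabiański, Pilipczuk, Siebertz and Toruńczyk [15]. The recursion along the splitter game and neighborhood covers follows [18].

**Organization.** Section 2 reduces approximation to a symmetric task: find a cheap solution or a cheap blocker. Section 3 solves this task on sparse graphs. Section 4 contains the lower bounds.

## 2 A general framework

Write $V=V(G)$ and $n=|V|$. We identify a set with its indicator $Z\colon V\to\{0,1\}$, which we call an *assignment*. Let $f(Z)\in\{0,1\}$ be the truth value of $\varphi(Z)$. Monotonicity then takes the same form for both values $b\in\{0,1\}$:
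$$f(Z)=b\ \text{ and }\ Z^{-1}(b)\subseteq Z'^{-1}(b)\quad\Longrightarrow\quad f(Z')=b.\tag{1}$$

A *partial assignment* $\pi$ leaves a set $U(\pi)$ of vertices *free*. We write $\pi^b$ for the completion of $\pi$ that gives the value $b$ to all free vertices.

**Definition 2.1.** *Costs* for $\pi$ are two functions $c_0,c_1\colon U(\pi)\to\mathbb Q_{>0}$ with
$$\sum_{u\in U(\pi)}c_0(u)c_1(u)\le1.$$
A completion $Z$ of $\pi$ is *$C$-good* if, for $b=f(Z)$,
$$c_b\big(U(\pi)\cap Z^{-1}(b)\big)\le C.$$

When all vertices are free, a good assignment gives either a solution that is cheap under $c_1$ or a blocker that is cheap under $c_0$. Its existence is an approximate form of Lehman's width–length inequality [21].

**Theorem 2.2.** *Suppose that, with all vertices free and for any costs, a $C$-good assignment can be computed in polynomial time. Then $\mathrm{OPT}\le C^2\,\mathrm{LP}$, and Min-$\varphi$ has a polynomial-time $16C^2$-approximation.*

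*Proof.* Given positive vectors $w,x$ and a number $t>0$, take $c_1=tw/\langle w,x\rangle$ and $c_0=x/t$. We obtain
$$\text{a solution }S\text{ with }w(S)\le C\langle w,x\rangle/t,\quad\text{or a blocker }T\text{ with }x(T)\le Ct.\tag{2}$$

**The integrality gap.** Let $x$ be a rational optimum of the relaxation. For a small rational $\delta>0$, apply (2) to $w+\delta$, $x+\delta$ and $t=(1-\delta)/C$. The second outcome contradicts the feasibility of $x$. Letting $\delta\to0$ gives $\mathrm{OPT}\le C^2\,\mathrm{LP}$.

**The algorithm.** We use standard iterative reweighting [4, 17]. If the vertices of weight zero form a solution, we return it. Otherwise let $\theta_0>0$ be the least number such that $\{u:w(u)\le\theta_0\}$ is a solution. Then $\theta_0\le\mathrm{OPT}\le n\theta_0$. We run the following procedure for each $\theta=2^i\theta_0$ with $0\le i\le\lceil\log_2n\rceil$, and return the lightest solution found.

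Put $\eta=\theta/n$ and $w'=w+\eta$, and start with $x(u)=1/w'(u)$. In each iteration let $A=\langle w',x\rangle$, and apply (2) to $w'$, $x$ and $t=A/(8C\theta)$. If a solution is returned, it has weight at most $8C^2\theta$, and we stop. Otherwise we get a blocker $T$ with $x(T)\le A/(8\theta)$, and we multiply $x(u)$ by $1+\eta/w'(u)$ for every $u\in T$. We give up after more than $8n\ln n$ blockers. All numbers keep polynomial length.

**Approximation guarantee.** Consider a value $\theta$ with $\mathrm{OPT}\le\theta\le2\,\mathrm{OPT}$. An optimal solution $O$ has $w'(O)\le2\theta$. Initially $A=n$, and each update increases $A$ by $\eta\,x(T)\le A/(8n)$. So after $N$ updates $\ln A\le\ln n+N/(8n)$.

The potential $\Phi=\sum_{u\in O}w'(u)\ln\big(w'(u)x(u)\big)$ starts at $0$ and never exceeds $2\theta\ln A$. Every blocker meets $O$, and $\ln(1+z)\ge z/2$ on $[0,1]$, so every update increases $\Phi$ by at least $\eta/2$. Therefore
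$$\frac{N\theta}{2n}\le2\theta\ln n+\frac{N\theta}{4n},$$
which gives $N\le8n\ln n$. The procedure thus finds a solution, of weight at most $16C^2\,\mathrm{OPT}$. ∎

## 3 Bounded expansion and nowhere dense graphs

Fix a nowhere dense class $\mathcal C$ and a formula $\varphi$ of quantifier rank $q\ge1$. Classes of bounded expansion are a special case. Put
$$r=7^q,\qquad\rho=(4q+10)r.$$

### 3.1 Preliminaries

Given a linear order on $V$, the set $\mathrm{WReach}_\rho[G,u]$ consists of the vertices $y$ that are joined to $u$ by a path of length at most $\rho$ on which $y$ is the least vertex.

**Lemma 3.1** ([9, 18, 24]). *For every $\delta>0$ and $G\in\mathcal C$, one can compute in polynomial time an order such that $k=\max_u|\mathrm{WReach}_\rho[G,u]|$ is $O(n^\delta)$. If $\mathcal C$ has bounded expansion, one can achieve $k=O(1)$.*

We fix such an order. The main technical statement is the following.

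**Lemma 3.2.** *There are constants $a,a'$, depending only on $\mathcal C$ and $\varphi$, with the following property. If $G\in\mathcal C$, $\varphi$ is monotone on $G$, and all vertices are free, then for any costs an $a'k^a$-good assignment can be computed in polynomial time.*

Theorem 1.3 follows from Theorem 2.2 and Lemmas 3.1 and 3.2, with $\delta=\varepsilon/(2a)$ in the nowhere dense case. We prove Lemma 3.2 in Section 3.4, using two more known results.

The *splitter game* with radius $d$ and budget $m$ is played on a graph $\Gamma$. In each round, Connector chooses a vertex $u$ and Splitter chooses a set $Q$ of at most $m$ vertices. Then $\Gamma$ is replaced by the subgraph induced by the radius-$d$ ball around $u$ in $\Gamma$, minus $Q$. Splitter wins when the graph is empty.

**Lemma 3.3** (Grohe, Kreutzer and Siebertz [18]). *There are $\ell,m\ge1$ such that, on every $G\in\mathcal C$, Splitter wins the game with radius $4\rho$ and budget $m$ within $\ell$ rounds.*

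Since $\ell$ and $m$ are constants, exhaustive search finds winning moves in polynomial time.

A set is *$d$-scattered* if its vertices have pairwise distance more than $d$. A *basic local sentence* $\beta$ states that there is a $2r_\beta$-scattered set of $s_\beta$ vertices that satisfy a formula $\psi_\beta(v)$. Here the truth of $\psi_\beta(v)$ depends only on the substructure induced by the ball of radius $r_\beta$ around $v$.

**Lemma 3.4** (Gaifman [16]; see also [22]). *Over any relational signature, a sentence of quantifier rank $q$ is equivalent to a Boolean combination of basic local sentences with $r_\beta\le7^q$ and $s_\beta\le q$.*

For $P=\{p_1,\dots,p_j\}\subseteq V$, let $G_P$ be obtained from $G$ by deleting all edges incident with $P$, and adding colors for the sets $\{p_i\}$ and $N_G(p_i)$. Adjacency in $G$ has a quantifier-free definition in $G_P$. So there is a formula $\varphi_j$ of quantifier rank $q$, depending only on $\varphi$ and $j$, that defines the same function $f$ in $G_P$.

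For each $j\le\ell m$, apply Lemma 3.4 to $\varphi_j$, and let $\mathcal B_j$ be the resulting set of basic local sentences. The bounds $r_\beta\le r$ and $s_\beta\le q$ do not depend on $j$. Define
$$B=\max_{j\le\ell m}|\mathcal B_j|,\qquad E=qB,\qquad J=(q+1)^{(q+1)B}.$$

In Sections 3.2 and 3.3 we fix a set $P$ with $|P|\le\ell m$. Distances and closed balls $N_d[\cdot]$ refer to $G_P$, and $\beta$ ranges over $\mathcal B_{|P|}$.

### 3.2 Finding the core

**Definition 3.5.** A *core* for a partial assignment $\pi$ is a family of vertex sets $W_\beta$ such that:

1. $W_\beta$ is $2r_\beta$-scattered and $|W_\beta|\le s_\beta$;
2. for each $v\in W_\beta$, the ball $N_{3r}[v]$ has no free vertex, and $\psi_\beta(v)$ holds under every completion of $\pi$.

Its *deficiency* is $\sum_\beta(s_\beta-|W_\beta|)$, which is at most $E$.

The family of empty sets is a core, and a core for $\pi$ is also a core for every extension of $\pi$. As long as the value of $f$ is undecided, fixing one more ball enlarges the core.

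**Lemma 3.6.** *Let $\sigma$ be a partial assignment with a core of deficiency $e$, and suppose that $f(\sigma^0)\ne f(\sigma^1)$. Then $e\ge1$. Moreover, in polynomial time we can find a vertex $v$, a value $b$, and a core of deficiency $e-1$ for the partial assignment that extends $\sigma$ by giving the value $b$ to all free vertices of $N_{3r}[v]$.*

*Proof.* For some $\beta$ and $b$, the sentence $\beta$ is true under $\sigma^b$ and false under $\sigma^{1-b}$. Then $|W_\beta|<s_\beta$, as otherwise $\beta$ would be true under both.

Take $s_\beta$ vertices that witness $\beta$ under $\sigma^b$. If each of them were within distance $2r_\beta$ of $W_\beta$, their $r_\beta$-balls would contain no free vertex, and they would also witness $\beta$ under $\sigma^{1-b}$. So some witness $v$ has distance more than $2r_\beta$ from $W_\beta$. Once $N_{3r}[v]$ is fixed as in $\sigma^b$, we may add $v$ to $W_\beta$. All these objects can be found by exhaustive search. ∎

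### 3.3 Profiles and exchanges

We first cover the graph by clusters, each with an inner part and a wide buffer. Let $y(v)$ be the least vertex of $N_{\rho/2}[v]$. For $y\in V$ define
$$I_y=\bigcup_{v:\,y(v)=y}N_{3r}[v],\qquad K_y=\{u:y\in\mathrm{WReach}_\rho[G_P,u]\}.$$

**Lemma 3.7.** *We have $N_{2r(q+1)}[I_y]\subseteq K_y$. Any two vertices of $K_y$ are at distance at most $2\rho$, and every vertex lies in at most $k$ of the sets $K_y$.*

*Proof.* Note that $3r+2r(q+1)=\rho/2$. So a vertex $u\in N_{2r(q+1)}[I_y]$ lies in $N_{\rho/2}[v]$ for some $v$ with $y(v)=y$. Shortest paths from $u$ to $v$ and from $v$ to $y$ stay in this ball, whose least vertex is $y$. Hence $u\in K_y$. The other claims hold because $K_y\subseteq N_\rho[y]$ and $G_P$ is a subgraph of $G$. ∎

**Lemma 3.8** (Exchange lemma). *Let $y\in V$, and let $\Omega,Z_1,\dots,Z_{J+1}$ be assignments. Define*
$$M_{ij}(u)=\begin{cases}Z_j(u)&\text{if }u\in I_y,\\ \Omega(u)&\text{if }u\in K_y\setminus I_y,\\ Z_i(u)&\text{if }u\notin K_y.\end{cases}$$
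*Then there are $i<j$ with $f(M_{ij})=f(M_{jj})$.*

*Proof.* For $t=0,\dots,q$ let
$$\mathrm{In}_t=N_{(2t+1)r}[I_y],\qquad\mathrm{Out}_t=V\setminus N_{(2t+3)r}[I_y].$$
Let $\mathrm{in}_{\beta,t}$ be the largest size, capped at $q$, of a $2r_\beta$-scattered set of vertices of $\mathrm{In}_t$ that satisfy $\psi_\beta$ under $M_{ij}$. Define $\mathrm{out}_{\beta,t}$ in the same way for $\mathrm{Out}_t$.

The $q+1$ layers $V\setminus(\mathrm{In}_t\cup\mathrm{Out}_t)$ are disjoint, so any set of $s_\beta\le q$ vertices avoids one of them. Also, $\mathrm{In}_t$ and $\mathrm{Out}_t$ are at distance more than $2r\ge2r_\beta$. It follows that $\beta$ holds under $M_{ij}$ if and only if
$$\mathrm{in}_{\beta,t}+\mathrm{out}_{\beta,t}\ge s_\beta\quad\text{for some }t.$$

By Lemma 3.7, the $r$-ball around a vertex of $\mathrm{In}_t$ lies in $K_y$. So $\mathrm{in}_{\beta,t}$ depends only on $j$. The $r$-ball around a vertex of $\mathrm{Out}_t$ avoids $I_y$, so $\mathrm{out}_{\beta,t}$ depends only on $i$.

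Call the tuple $(\mathrm{out}_{\beta,t})_{\beta,t}$ the *profile* of $i$. There are at most $J$ profiles, so two indices $i<j$ have the same one. Then $M_{ij}$ and $M_{jj}$ satisfy the same sentences $\beta$. ∎

### 3.4 The proof of Lemma 3.2

The algorithm is recursive. A *task of height $D$*, where $0\le D\le\ell$, consists of:

- a partial assignment $\pi$ with costs $c_0,c_1$;
- a set $P$ with $|P|\le m(\ell-D)$;
- a core for $\pi$ in $G_P$, whose deficiency we denote by $e$;
- an induced subgraph $\Gamma$ of $G-P$ on which Splitter wins within $D$ rounds, and which contains every vertex at distance at most $2\rho$ from $U(\pi)\setminus P$ in $G_P$.

The *level* of the task is $h=D(E+1)+e$. Put
$$C_h=\ell m\,\big(2J(k+1)+2\big)^h.$$
We prove by induction on $h$ that a $C_h$-good completion of $\pi$ can be computed in polynomial time. This gives Lemma 3.2 with $a=(\ell+1)(E+1)$: start with all vertices free, $P=\emptyset$, the empty core, $\Gamma=G$ and $D=\ell$.

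If $D=0$, then $\Gamma$ is empty, so $U(\pi)\subseteq P$. Each free vertex $u$ has a value $b$ with $c_b(u)\le1$, since $c_0(u)c_1(u)\le1$. Assigning these values gives an $\ell m$-good completion.

From now on let $D\ge1$, and write $C'=C_{h-1}$.

**Claim 3.9.** *A partial assignment $\tau$ with costs, such that $U(\tau)\subseteq U(\pi)\cap K_y$ for some $y$, can be made into a task of height $D-1$ in polynomial time. This task has level at most $h-1$.*

*Proof.* We use the empty core. If $U(\tau)\subseteq P$, we keep $P$ and use the empty graph.

Otherwise let Connector choose some $u_0\in U(\tau)\setminus P$ in $\Gamma$. Let $Q$ be Splitter's winning answer, let $\Gamma'$ be the resulting graph, and put $P'=P\cup Q$. Suppose that $z$ is within distance $2\rho$ of some $u\in U(\tau)\setminus P'$ in $G_{P'}$. Then $z\notin P'$. By Lemma 3.7, $G_P$ has paths of length at most $2\rho$ from $u_0$ to $u$ and from $u$ to $z$. Both lie in $\Gamma$, because $u_0,u\in U(\pi)\setminus P$. Hence $z\in V(\Gamma')$, as required.

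In both cases the new level is at most $(D-1)(E+1)+E\le h-1$. ∎

**The algorithm.** For each $y$ define
$$\mu_y=\frac1n+\sum_{u\in K_y\cap U(\pi)}c_0(u)c_1(u).$$
By Lemma 3.7, $\sum_y\mu_y\le k+1$. We maintain an extension $\sigma$ of $\pi$, initially $\sigma=\pi$. The vertices of $U(\pi)\setminus U(\sigma)$ are called *committed*. We repeat the following round.

1. If $f(\sigma^0)=1$, return $\sigma^0$. If $f(\sigma^1)=0$, return $\sigma^1$.

2. Apply Lemma 3.6 to $\sigma$ and the core of the task, obtaining $v$ and $b$. Put $y=y(v)$, so that $N_{3r}[v]\subseteq I_y\subseteq K_y$. Let $\sigma'$ extend $\sigma$ by giving the value $b$ to the free vertices of $N_{3r}[v]$.

3. Solve the task for $\sigma'$, with the same $P$ and $\Gamma$, the enlarged core, and the costs
$$c'_b=c_b\cdot\big(1+\mathbf 1_{K_y}/\mu_y\big),\qquad c'_{1-b}=c_{1-b}/2.$$
Let $Z$ be the result. If $f(Z)=1-b$, return $Z$. Otherwise put $S=U(\sigma')\cap Z^{-1}(b)$.

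4. Let $\tau$ equal $Z$ outside $K_y$. Inside $K_y$, let $\tau$ equal $\sigma$, extended by the value $b$ on $S\cap K_y$. Using Claim 3.9, solve the task for $\tau$ with the costs
$$c''_b=c_b,\qquad c''_{1-b}=c_{1-b}/\mu_y.$$
Let $Z'$ be the result. If $f(Z')=b$, return $Z'$. Otherwise put $T=U(\tau)\cap Z'^{-1}(1-b)$.

5. Extend $\sigma$ by the value $b$ on $S\cap K_y$ and the value $1-b$ on $T$. These two sets are disjoint and free in $\sigma$. We say that the round is *completed*, with *label* $(y,b)$.

The ball fixed in step 2 is fixed only for the call in step 3. Its vertices that were free in $\sigma$ are free again in step 4.

Both calls are legal. Their levels are at most $h-1$, and by the definition of $\mu_y$ each new pair of cost functions has inner product at most $1$. By induction, $Z$ and $Z'$ are $C'$-good. In particular, whenever $S$ and $T$ are defined,
$$c_b(S)\le C',\qquad c_b(S\cap K_y)\le C'\mu_y,\qquad c_{1-b}(T)\le C'\mu_y.\tag{3}$$

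**The number of rounds.** Here we use monotonicity together with the exchange lemma.

**Claim 3.10.** *At most $J$ completed rounds have the same label.*

*Proof.* Suppose that $J+1$ completed rounds have label $(y,b)$. Number them chronologically, and let $Z_i,Z'_i$ be the assignments computed in the $i$-th of them. Thus $f(Z_i)=b$ and $f(Z'_i)=1-b$. Let $\Omega$ be any completion of $\sigma$ as it stands after the last of these rounds. Define $M_{ij}$ as in Lemma 3.8.

We first show that $f(M_{jj})=b$. The assignments $M_{jj}$ and $Z_j$ can differ only on $K_y\setminus I_y$. Let $u$ be a vertex of this set with $Z_j(u)=b$. Since $u\notin I_y$, it is not in the ball fixed in step 2. So either $\sigma$ already gave $u$ the value $b$ before round $j$, or $u$ belongs to the set $S\cap K_y$ of that round. In both cases $\Omega(u)=b$. Now (1) gives $f(M_{jj})=b$.

Next we show that $f(M_{ij})=1-b$ for $i<j$. Outside $K_y$ we have $M_{ij}=Z_i=Z'_i$. Let $u\in K_y$ satisfy $Z'_i(u)=1-b$. Either $\sigma$ already gave $u$ the value $1-b$ before round $i$, or $u$ belongs to the set $T$ of that round. So $\sigma(u)=1-b$ from the end of round $i$ on. Both $Z_j$ and $\Omega$ extend later states of $\sigma$, and therefore $M_{ij}(u)=1-b$. Now (1), applied to $Z'_i$, gives $f(M_{ij})=1-b$.

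Hence $f(M_{ij})\ne f(M_{jj})$ for all $i<j$, which contradicts Lemma 3.8. ∎

So the algorithm returns after at most $2Jn+1$ rounds, each of which makes at most two recursive calls. The recursion has constant depth, and the lengths of the numbers grow polynomially from one level to the next. The running time is therefore polynomial.

**The final step.** Every returned assignment extends $\sigma$, and hence $\pi$. By (3) and Claim 3.10, for each $d\in\{0,1\}$ the vertices committed to the value $d$ have total $c_d$-cost at most
$$2JC'\sum_y\mu_y\le2J(k+1)C'.$$
It remains to count the uncommitted vertices of $U(\pi)$ whose value equals the truth value of the returned assignment.

- In step 1 there are none.
- In step 3 the truth value is $1-b$. The ball received the value $b$, so all these vertices lie in $U(\sigma')$. Their $c'_{1-b}$-cost is at most $C'$, so their $c_{1-b}$-cost is at most $2C'$.
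- In step 4 the truth value is $b$. The ball lies in $K_y$, so each of these vertices belongs to $S$ or to $U(\tau)$. Each of the two parts has $c_b$-cost at most $C'$.

In all cases the total is at most $(2J(k+1)+2)C'=C_h$. This proves Lemma 3.2, and with it Theorem 1.3. ∎

## 4 Lower bounds

For $r\ge1$, let $\chi_r(X)$ state that every red vertex is joined to a blue vertex of $X$ by a path of length at most $r$ whose inner vertices are uncolored. This formula is monotone on every graph.

**Theorem 4.1.** *If a subgraph-closed class $\mathcal C$ does not have bounded expansion, then for some $r$ the ratio $\mathrm{OPT}/\mathrm{LP}$ for Min-$\chi_r$ is unbounded on colored graphs from $\mathcal C$.*

*Proof.* For some $r$, the class $\mathcal C_r$ contains graphs of arbitrarily large minimum degree. Fix an integer $g\ge1$, and put $d=8g$ and $\gamma=4^{-4g}$.

We first find an unbalanced bipartite subgraph by random sampling, as in [20]. Take $H\in\mathcal C_r$, and put each vertex into a set $B$ independently with probability $\gamma/16$. Let $A$ consist of the vertices outside $B$ that have at least $2d$ neighbors in $B$. If the minimum degree of $H$ is large enough, each vertex lies in $A$ with probability at least $7/8$. Then $|A|-2|B|/\gamma$ has positive expectation. Fix an outcome with $|A|>2|B|/\gamma$.

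For each $u\in A$ fix a set $F_u$ of $2d$ neighbors in $B$. Give each $v\in B$ the weight $w(v)=|\{u:v\in F_u\}|$, so that $w(B)=2d|A|$. Choose subsets $F'_u\subseteq F_u$ of size $d$, uniformly and independently.

Consider a set $S\subseteq B$ with $w(S)\le2g|A|$. At least half of the vertices $u\in A$ have $|F_u\cap S|\le4g$. For each of them, $F'_u$ avoids $S$ with probability at least $((d-4g)/(2d))^{4g}=\gamma$. So $S$ meets all the sets $F'_u$ with probability at most $e^{-\gamma|A|/2}<2^{-|B|}$. By the union bound, we can choose the sets $F'_u$ so that no such $S$ meets them all.

Take an $r$-subdivision of $H$ in $\mathcal C$, and keep only $A$, $B$, and the paths that represent edges $uv$ with $u\in A$ and $v\in F'_u$. Color $A$ red and $B$ blue, and give weight zero to all vertices outside $B$. The resulting graph is in $\mathcal C$, and it has $\mathrm{OPT}>2g|A|$.

Every blocker contains one of the sets $F'_u$. So the vector that equals $1/d$ on $B$ and $0$ elsewhere is feasible, and $\mathrm{LP}\le2|A|$. The ratio exceeds $g$. ∎

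Together with Theorem 1.3, this characterizes bounded expansion.

**Corollary 4.2.** *A subgraph-closed class has bounded expansion if and only if every monotone first-order minimization problem has bounded integrality gap on its colored members.*

Beyond nowhere dense classes there is also a computational obstacle. A subgraph-closed class that is not nowhere dense contains, for some $r$, the subdivision of every graph by paths of length exactly $r$ [23]. On subdivided incidence graphs, Min-$\chi_r$ is Set Cover. It therefore has no constant-factor approximation on such a class unless $\mathsf P=\mathsf{NP}$ [7].

## 5 Conclusion

On classes of bounded expansion, monotonicity and first-order definability together guarantee a constant-factor approximation for minimization, with arbitrary weights. The proof never converts the formula into a positive one. It uses monotonicity only to compare assignments that the algorithm has already computed.

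Several questions remain. Our ratios are very large, and the degree of the running time depends on the formula and the class. Can the time be reduced to $g(\varphi)\cdot n^{O(1)}$? In the unweighted case, can the ratio $O(n^\varepsilon)$ on nowhere dense classes be replaced by $O(\mathrm{OPT}^\varepsilon)$? Finally, our method does not give approximation schemes, so it does not decide whether these problems have a PTAS on fractionally treewidth-fragile classes, as their maximization counterparts do [12].
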